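# Slow but Steady: The Frequent-Offer Limit of Bargaining with Interdependent Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** An uninformed seller makes repeated offers to a buyer whose private type determines both his value and her cost. The lowest type generates no gains from trade. Fuchs and Skrzypacz (2010) characterized the frequent-offer limit of those stationary equilibria in which trade becomes atomless. We prove that *all* stationary equilibria have this property when the primitives are smooth and have limiting elasticities at the lowest type. In the limit, each type pays the cost of serving him, the seller earns nothing, and delay is given by an explicit formula. Without regularity at the lowest type the conclusion is false: for some value distributions, every stationary equilibrium has an atom of trade.

## 1 Introduction

A seller often cares who the buyer is. A buyer with a high value may be more expensive to serve, or his interest may indicate that the asset would fetch more from a later bidder. When the seller cannot commit to future prices, such interdependence produces delay even if offers are very frequent.

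The literature describes this delay in two ways. Deneckere and Liang (2006) study the case in which gains from trade are bounded away from zero, known as the *gap* case. They find bursts of trade separated by impasses. Fuchs and Skrzypacz (2010) study the no-gap case and find a smoothly falling price that always equals the cost of serving the marginal type. Their characterization covers sequences of stationary equilibria that are *atomless*, meaning that the probability of trade in any one period vanishes. This leaves open whether bursts can survive in other stationary equilibria of the no-gap game.

This paper answers that question. Under a regularity condition, every sequence of stationary equilibria converges to smooth screening (Proposition 4). The result also holds when a gap and the period length vanish together at arbitrary rates. Some regularity is necessary: there is a value distribution, with a bounded density that is smooth away from zero, for which no sequence of stationary equilibria is atomless (Proposition 5).

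The reasoning starts from a hypothetical burst of trade. We show that it must be followed by an impasse, that impasse by another burst, and so on without end. The difficulty is that the size of one burst does not determine the size of the next. Their relation also depends on how coarse the seller's set of optimal prices is, at a scale that disappears in the limit. We measure this coarseness and show that it persists from one impasse to the next. Combining it with the size of the burst gives an index whose decline along the chain is bounded. Under the regularity condition, no infinite chain respects this bound.

The result also determines what the seller can earn without stationarity. Because stationary play gives her almost nothing, it is an effective punishment. With positive and distinct slopes of value and cost at the lowest type, equilibria approximate every profit between zero and the commitment profit (Proposition 6).

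## 2 Related Literature

With a constant cost, frequent offers eliminate both delay and the seller's market power (Coase, 1972; Fudenberg, Levine, and Tirole, 1985; Gul, Sonnenschein, and Wilson, 1986). We use this literature's recursive description of stationary equilibrium. The reputational construction in Proposition 6 is that of Ausubel and Deneckere (1989); our contribution there is the uniform bound on the punishment payoff.

Evans (1989) and Vincent (1989) introduced interdependent values into this game. The closest work is Deneckere and Liang (2006) and Fuchs and Skrzypacz (2010, 2013). Deneckere and Liang derive, for step-function primitives with a gap, an exact relation between the prices on the two sides of an impasse. We take from them the notion of an impasse and the idea of balancing the contraction of sales on one side against their expansion on the other. Our counterpart is an inequality that holds whatever the fine structure of the equilibrium.

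Fuchs and Skrzypacz (2013) start from the Deneckere–Liang limit and show that its chain of bursts becomes smooth as the gap then shrinks. We also follow a chain of bursts toward the lowest type. Their order of limits, however, does not describe the equilibria of the no-gap game, which has no last period from which to argue backward. Related zero-profit results arise with two types, under public news (Daley and Green, 2020) and with a divisible good (Gerardi, Maestri, and Monzón, 2022).

## 3 Model

### 3.1 Timing of Events

The buyer privately observes his type $k$, which is uniform on $[0,1]$. In each period $t=0,1,\dots$, the seller names a price and the buyer accepts or rejects it. Trade at price $p$ in period $t$ ends the game. The buyer then receives $\delta^t[v(k)-p]$ and the seller receives $\delta^t[p-c(k)]$, where $\delta\in(0,1)$. Perpetual disagreement yields zero. Write $\eta=1-\delta$ and $g=v-c$.

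An *environment* is a pair $(v,c)$ of continuous functions such that $v$ is strictly increasing, $c\ge0$, and $g>0$ on $(0,1]$. It is a *no-gap environment* if, in addition, $v(0)=c(0)=0$ and $c$ is strictly increasing.

### 3.2 Discussion of Assumptions

Types are quantiles, so the distribution of values is encoded in $v$. The main result uses the following condition.

**Assumption 1.** On $(0,1)$, $v$ is $C^1$, $c$ is $C^2$, and $c'>0$. There are numbers $m_c,m_g>0$ such that
$$\lim_{k\downarrow0}\frac{kc''(k)}{c'(k)}=m_c-1,\qquad \lim_{k\downarrow0}\frac{kg'(k)}{g(k)}=m_g.$$

The assumption holds whenever $v,c\in C^2[0,1]$, $c'>0$ on $[0,1)$, and $v'(0)>c'(0)$. The two limits also exist for power functions and for primitives that are analytic at zero. We impose no concavity or hazard-rate condition.

### 3.3 Optimization Objectives and Equilibrium

In a stationary equilibrium, the buyer's response depends only on his type and the current price. Type $k$ accepts prices up to $P(k)$. The remaining types always form an interval $[0,k]$, and we call $k$ the state. Let $R(k)$ be the seller's continuation profit multiplied by the remaining mass $k$, and let $Q(k)$ be her expected offer after $P(k)$ is rejected.

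As is standard, a *stationary equilibrium* is described by a triple $(P,Q,R)$, with $P$ nondecreasing and right-continuous and $R$ bounded, such that
$$R(k)=\max_{0\le j\le k}\Big\{\int_j^k[P(j)-c(s)]\,ds+\delta R(j)\Big\},\tag{1}$$
$$P(k)=\eta v(k)+\delta Q(k),\qquad Q(k)\in\operatorname{co}\{P(j):j\in T(k)\}.\tag{2}$$
Here $T(k)$ is the set of maximizers in (1). Equation (2) makes the marginal type indifferent between buying now and buying next period.

## 4 Model Solution

Sections 4.1 and 4.2 hold the discount factor fixed. Section 4.3 describes impasses in the limit, and Section 4.4 rules them out. Proofs are in Appendix B.

### 4.1 The Seller's Rent

**Proposition 1.** *Every environment has a stationary equilibrium. Each one has the following properties.*

i) *$P$ is strictly increasing, $Q$ is nondecreasing, $v(0)\le Q\le P\le v$, and $R(k)=\int_0^k[Q(s)-c(s)]\,ds$.*

ii) *If $k>0$ and $j\in T(k)$, then $j<k$ and $P(j)\ge Q(k-)$. If $k<1$, then $Q(k)$ is the highest optimal offer in state $k$. The set $A$ of prices that are optimal in some state is compact.*

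iii) *For every $j$,*
$$\eta R(j)\ge\int_j^1[P(j)-Q(s)]^+\,ds.\tag{3}$$
*If $j\in T(k)$, both sides equal $\int_j^k[P(j)-Q(s)]\,ds$.*

The left side of (3) is the interest the seller loses by pausing at state $j$. The right side is the extra revenue that such a pause can raise. The two coincide wherever she actually pauses.

### 4.2 The Coarseness of Prices

For $p\in[P(0),P(1)]$, define the marginal type and the expected next offer by
$$x(p)=\min\{k:P(k)\ge p\},\qquad \psi(p)=\frac{p-\eta v(x(p))}{\delta}.$$
Then $\psi(P(s))=Q(s)$. By Proposition 1(ii), equilibrium prices after the first offer follow the iterates of $\psi$.

For $p\in[P(0),Q(1)]$, let
$$a(p)=\min\{p'\in A:p'\ge p\},\qquad b(p)=P(x(p)).$$
Thus $a$ rounds a price up to one that the seller uses, and $b$ rounds it up to a reservation price. We have $p\le b(p)\le a(p)$.

Write $h(s)=P(s)-Q(s)=\eta[v(s)-Q(s)]$ for the one-period price cut. For $s>0$ with $P(s)\le Q(1)$, define
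$$\sigma_a(s)=\frac{2}{h(s)^2}\int_{Q(s)}^{P(s)}[a(p)-p]\,dp,$$
and define $\sigma_b(s)$ in the same way with $b$ in place of $a$. Since $b\le P(s)$ on this interval, $\sigma_b\in[0,1]$. It equals zero if every price in the interval is a reservation price, and one if no interior price is.

**Proposition 2.** *Suppose $s>0$, $P(s)<Q(s')$, and $P(s')\le Q(1)$. Let $N$ be the least integer with $\psi^N(P(s'))\le P(s)$. Then*
$$h(s')^2\sigma_b(s')\ge\delta^{2N}h(s)^2\sigma_a(s).\tag{4}$$

Intuitively, a range of prices that the seller skips tomorrow creates a jump in reservation prices today, and she skips that jump as well. Coarseness late in the game is therefore inherited by every earlier stage.

### 4.3 Bursts and Impasses

Let $\delta_n\to1$, and let environments $(v_n,c_n)$ converge uniformly to a no-gap environment $(v,c)$. Choose any stationary equilibria $(P_n,Q_n,R_n)$ of the corresponding games. By Helly's theorem, along a subsequence $P_n$ and $Q_n$ converge pointwise to a nondecreasing function $P_*\le v$. Then $R_n$ converges uniformly to
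$$R_*(k)=\int_0^k[P_*(s)-c(s)]\,ds\ge0.$$

Write $p^-(k)=P_*(k-)$ and $p^+(k)=P_*(k+)$, with $p^+(1)=P_*(1)$. Call $k$ an *impasse* if $R_*(k)=0$ and $p^+(k)>c(k)$. An impasse has $k>0$ because $P_*\le v$, and it has $p^-(k)\le c(k)$ because $R_*\ge0$. Its relative markup and markdown are
$$e(k)=\frac{p^+(k)-c(k)}{g(k)}\in(0,1],\qquad y(k)=\frac{c(k)-p^-(k)}{g(k)}\ge0.$$

Let $\sigma(k)$ be the supremum of all limits of $\sigma_{a,n}(s_n)$, taken along subsequences on which $P_n(s_n)$ converges to a point of $(c(k),p^+(k))$. We show that $\sigma(k)\le1$. Set $u(z)=-\log(1-z)$ and $\theta(\sigma)=(1-\sigma)/(1+\sigma)$. The *depth* of the impasse is
$$H(k)=u(e(k))^2+\theta(\sigma(k))\,u(e(k)^2)>0,$$
with $H(k)=\infty$ if $e(k)=1$.

**Proposition 3.** *Every such limit has the following properties.*

i) *$P_*$ is constant on each open interval on which $R_*>0$.*

ii) *For every impasse $k$ there is an impasse $k'<k$ such that $R_*>0$ on $(k',k)$. On that interval, $P_*$ equals the average of $c$.*

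iii) *If $y(k)<1$, then $H(k)\le Ky(k)^2$ for an absolute constant $K$; in particular, $e(k)<1$. If also $e(k')<1$, then*
$$H(k)\le\max\{1,\lambda\}\,\max\{z^2,z^{2/(1-y(k))}\}\,H(k'),\tag{5}$$
*where $\lambda=g(k)/g(k')$ and $z=y(k)/e(k')$.*

To see why the markup and markdown are linked, read the game backward through an impasse. The seller's rent shrinks geometrically while the price is below cost, and it grows geometrically while the price is above cost. The growth cannot exceed the preceding decline. Both rates depend on coarseness, and Proposition 2 connects the coarseness at $k$ to that at $k'$.

### 4.4 The Smooth Screening Limit

**Proposition 4.** *Let $(v,c)$ be a no-gap environment satisfying Assumption 1. Let $\delta_n\to1$, let environments $(v_n,c_n)$ converge uniformly to $(v,c)$, and choose any stationary equilibria of the corresponding games. Then:*

i) *$P_n\to c$ and $R_n\to0$ uniformly on $[0,1]$.*

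ii) *Trade is atomless: $\sup\{k-j:k\in[0,1],\ j\in T_n(k)\}\to0$.*

iii) *The period $\tau_n(k)$ in which a type $k>0$ buys satisfies*
$$\delta_n^{\tau_n(k)}\longrightarrow\exp\Big(-\int_k^1\frac{c'(s)}{v(s)-c(s)}\,ds\Big).$$

Taking $(v_n,c_n)=(v,c)$ covers all stationary equilibria of the no-gap game. Taking $v_n(0)>c_n(0)$ covers a vanishing gap.

The limit is the least-cost separating outcome. Each type pays his own cost, and he waits just long enough to deter higher types from imitating him.

The linear case shows why impasses cannot occur. There, the price in a burst lies midway between the costs at its two ends, so $z=1/\lambda$. Inequality (5) becomes $g(k)H(k)\le g(k')H(k')$. The product $gH$ therefore cannot fall along the infinite chain in Proposition 3(ii). Yet it must tend to zero, because either the bursts shrink to nothing or the chain approaches the lowest type, where $g=0$.

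## 5 Regularity, Reputation, and Seller Value

### 5.1 The Role of Regularity

**Proposition 5.** *There is a no-gap environment with $c=v/2$, in which $v$ is smooth on $(0,1]$ and $v'$ is bounded away from zero, with the following property. For all $\delta$ sufficiently close to one, in every stationary equilibrium, the seller earns at least $1/4000$ and her first offer is accepted with probability at least $1/8000$.*

In the example, values cluster around a sequence of levels that decreases to zero. A burst on one cluster forces a burst on the next higher one. For any fixed discount factor, sufficiently low clusters are separated sharply enough to start this process.

### 5.2 The Role of Stationarity

Let $\pi(k)=\int_k^1[v(k)-c(s)]\,ds$ be the profit from the single offer $v(k)$. Its maximum $\pi^*$ is the seller's commitment profit (Samuelson, 1984), so it bounds her profit in any equilibrium.

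**Proposition 6.** *Let $(v,c)$ be a no-gap environment satisfying Assumption 1, with $v,c\in C^1[0,1]$ and $v'(0)>c'(0)>0$. Fix a number in $[0,\pi^*]$ and $\varepsilon>0$. For all $\delta$ sufficiently close to one, some perfect Bayesian equilibrium gives the seller a profit within $\varepsilon$ of that number.*

## 6 Conclusion

With interdependent values, no gap, and regular primitives, stationarity alone implies smooth screening. Atomless trade need not be assumed. Bursts can persist when the value distribution is irregular near its lowest point. Assumption 1 is sufficient to exclude them, and we do not claim that it is the weakest such condition.

# Appendix

## A Extensions

### A.1 Arrival of New Traders

Fuchs and Skrzypacz (2010) consider a seller with zero cost and a buyer with value $V(k)$. An event arrives at Poisson rate $\nu$ and ends the game, paying $B(k)$ to the buyer and $\Pi(k)$ to the seller. Let $r$ be the interest rate and $\Delta$ the period length. Put
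$$\delta=e^{-(r+\nu)\Delta},\qquad \xi_\Delta=\frac{e^{\nu\Delta}-1}{e^{(r+\nu)\Delta}-1}\le\xi=\frac{\nu}{r+\nu}.$$
Suppose $V,B,\Pi$ are continuous, nonnegative, and zero at $0$. Suppose also that $V$, $V-B$, and $\Pi$ are strictly increasing, and that $\xi(B+\Pi)<V$ on $(0,1]$.

After a rejection, waiting for the event is worth $\xi_\Delta B$ to the buyer and $\xi_\Delta\Pi$ to the seller. Net of these payoffs, the game is our model with environment $(V-\xi_\Delta B,\ \xi_\Delta\Pi)$. As $\Delta\to0$, this environment converges uniformly to $(V-\xi B,\ \xi\Pi)$.

If the limit satisfies Assumption 1, Proposition 4 applies. All stationary equilibria become atomless, type $k$ pays $\xi\Pi(k)$, and the seller's payoff converges to her value from waiting.

### A.2 An Informed Seller

Suppose an uninformed buyer makes offers to a seller of quality $q$, whose good costs $C(q)$ and is worth $V(q)$, with $V(1)=C(1)$. Set $v(k)=C(1)-C(1-k)$ and $c(k)=C(1)-V(1-k)$, and replace each price $p$ by $C(1)-p$. This gives our model, so the results also apply to the market for lemons.

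## B Proofs

### B.1 Proof of Proposition 1

Write $C(k)=\int_0^kc$ and $S=R+C$.

**Part I: The envelope formula.** Taking $j=k$ in (1) gives $R\ge0$, and clearly $R(0)=0$. As the bounded solution of (1), $R(k)$ is the supremum of $\sum_t\delta^t\int_{k_{t+1}}^{k_t}[P(k_{t+1})-c]$ over nonincreasing sequences with $k_0=k$. To compare two initial states, either raise $k_0$ or truncate the sequence at the lower state. Only the types between the two states are affected, so $R$ is Lipschitz.

Let $S$ be differentiable at $s\in(0,1)$. By (2), some $j\in T(s)$ has $P(j)\ge Q(s)$. Using this $j$ at states above $s$ gives $S'(s)\ge Q(s)$. Likewise, some $j\in T(s)$ has $P(j)\le Q(s)$. If $j<s$, using it at states just below $s$ gives $S'(s)\le Q(s)$. If $j=s$, then $R(s)=0$ and $Q(s)=v(s)$, so $S'(s)=c(s)\le Q(s)$. Hence $S'=Q$ almost everywhere.

**Part II: The remaining properties.** For all $j,k\in[0,1]$, put
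$$W_k(j)=(k-j)P(j)+\delta S(j)+\eta C(j).$$
Equation (1) says that $S(k)=\max_{j\le k}W_k(j)$. Since $P=\eta v+\delta S'$ almost everywhere,
$$W_k(j)-W_k(k)=\int_j^k[P(j)-P(s)+\eta g(s)]\,ds.\tag{6}$$
This is negative for $j>k$. It is positive for $j$ slightly below $k>0$, because $P$ has left limits. Thus $T(k)\subset[0,k)$ for $k>0$, and $S(k)=\max_{j\in[0,1]}W_k(j)$.

It follows that $S$ is convex and that $P(j)$ is a subgradient of $S$ at $k$ whenever $j\in T(k)$. The right-continuous function $Q$ is therefore the right derivative of $S$ on $[0,1)$, and $Q(1)\ge Q(1-)$. Equation (2) gives the rest of (i).

The inequality $S(k)\ge W_k(j)$ can be rewritten as $\eta R(j)\ge\int_j^k[P(j)-Q]$, with equality if $j\in T(k)$. Maximizing over $k$ and using the subgradient property gives (iii).

Next, the set $\Gamma=\{(k,P(j)):j\in T(k)\}$ is closed. Indeed, suppose $j_n\in T(k_n)$ and $(k_n,j_n,P(j_n))\to(k,j,p)$. Then $P(0)\le p\le P(j)$ and
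$$S(k)=(k-j)p+\delta S(j)+\eta C(j)\le W_k(j).$$
So $j\in T(k)$ and equality holds. Either $j<k$ or $j=k=0$, and in both cases $p=P(j)$.

Hence $A$ is compact. Also $(k,Q(k))\in\Gamma$ at interior points where $S$ is differentiable and, by taking right limits, at every $k<1$. This proves (ii).

**Part III: Existence.** Let $X$ be the set of convex functions with $S(0)=0$ and slopes in $[0,v(1)]$. It is a compact convex subset of the continuous functions on $[0,1]$.

Given $S\in X$, let $Q$ be its right derivative (its left derivative at $1$). Let $P=\eta v+\delta Q$ and $\tilde S(k)=\max_jW_k(j)$. Identity (6) still holds, so the maximum can be restricted to $j\le k$, where $W_k$ is upper semicontinuous. Therefore $\tilde S$ is well defined and belongs to $X$.

If $S_n\to S$, then $P_n\to P$ at the interior continuity points of $P$. For $k>0$, the maximum of $W_k$ is its supremum over these points, so $\liminf\tilde S_n(k)\ge\tilde S(k)$. If maximizers $j_n\le k$ converge to $j$, then either $j=k$ or $\limsup P_n(j_n)\le P(j)$. In both cases $\limsup\tilde S_n(k)\le\tilde S(k)$. By equicontinuity, $S\mapsto\tilde S$ is continuous.

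Schauder's theorem gives a fixed point, at which $R=S-C$ solves (1). The closedness argument in Part II gives (2), with left limits used at $k=1$. $\square$

### B.2 Proof of Proposition 2

The function $x$ is continuous and nondecreasing. The map $\psi$ sends $[P(k-),P(k)]$ increasingly onto $[Q(k-),Q(k)]$. Hence $\psi$ is nondecreasing and, by its formula, $1/\delta$-Lipschitz. Also $\psi(p)<p$ for $p>P(0)$, so $N$ is finite.

For $p\le P(s')$ we have $\psi(b(p))=Q(x(p))\in A$. Therefore
$$b(p)-p\ge\delta[\psi(b(p))-\psi(p)]\ge\delta[a(\psi(p))-\psi(p)].$$
Integrate over an interval $J$, change variables using $\psi'\le1/\delta$, and iterate using $a\ge b$. This gives
$$\int_J[b(p)-p]\,dp\ge\delta^{2m}\int_{\psi^m(J)}[a(p)-p]\,dp\qquad(m\ge1).$$

We have $N\ge2$, and some $q\in[Q(s'),P(s')]$ satisfies $\psi^{N-1}(q)=P(s)$. The intervals $\psi^{N-1}([Q(s'),q])$ and $\psi^N([q,P(s')])$ cover $[Q(s),P(s)]$. Adding the two corresponding inequalities gives (4). $\square$

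### B.3 Proof of Proposition 3

The proof has four parts. We omit the index $n$ on equilibrium objects and on $\delta$ and $\eta$.

**Part I: Two bounds on the rent.** Fix $p\in[P(0),Q(1)]$ and let $E(p)=\{s:Q(s)<p\le P(s)\}$. We claim that $a(p)\le p+\eta v_n(1)$ and
$$\int_{E(p)}[b(p)-Q(s)]\,ds\le\eta R(x(p))\le\int_{E(p)}[a(p)-Q(s)]\,ds.\tag{7}$$

For the first claim, let $k$ be the least state with $Q(k)\ge p$. If $k=0$, then $a(p)=p$. Otherwise some $j\in T(k)$ has $P(j)\ge p$. Since $j<k$, we have $Q(j)<p$, and so $a(p)\le P(j)\le p+\eta v_n(1)$.

The lower bound in (7) follows from (3). For the upper bound, write $a(p)=P(j)$, so that (3) is an equality at $j$. On $[x(p),j)$ we have $\eta(c_n-Q)\le P-Q\le a(p)-Q$. Hence
$$\eta R(x(p))=\eta R(j)+\eta\int_{x(p)}^j(c_n-Q)\le\int_{x(p)}^1[a(p)-Q]^+.$$
If $s<1$ and $Q(s)\ge p$, then $Q(s)\ge a(p)$, because $Q(s)\in A$. This proves (7).

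Now suppose $R_*>0$ on $[k_1,k_2]$. Integrate the upper bound in (7) over $p\in(P(k_1),Q(k_2))$. Each type belongs to $E(p)$ for a range of prices of length $O(\eta)$, and the integrand is $O(\eta)$. Thus $[Q(k_2)-P(k_1)]^+=O(\eta)$, which proves (i).

**Part II: Coarseness in the limit.** Let $x_*$ be the generalized inverse of $P_*$. Suppose $\psi$ takes $N$ steps to lower the price from $p'+o(1)$ to $p+o(1)$, and $v_n(x(q))-q$ stays bounded away from zero along the way. Since $q-\psi(q)=(\eta/\delta)[v_n(x(q))-q]$, summing over the steps and applying dominated convergence gives
$$\eta N\to\int_p^{p'}\frac{dq}{v(x_*(q))-q}.\tag{8}$$

Let $k$ be an impasse, and suppose $P(s_n)\to p\in(c(k),p^+(k))$. Take $p'\in(p,p^+(k))$ and $s_n'=x(p')$, so that $P(s'_n)\to p'$ by Part I. By (8), both $\delta^N$ and $h(s_n')/h(s_n)$ converge to $[v(k)-p']/[v(k)-p]$. Inequality (4) and $\sigma_b\le1$ then give $\sigma(k)\le1$.

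Call $\sigma^-\in[0,1]$ a *floor* at $k$ if there are $k_0<k$ and a subsequence of games with the following property. For every choice of types $s_n$, every limit point $(s,p,\sigma)$ of $(s_n,P(s_n),\sigma_b(s_n))$ with $s\in[k_0,k]$ and $p\le c(k)$ has $\sigma\ge\sigma^-$. Zero is always a floor.

Suppose $k'<k$ are impasses and $P_*=\hat p<v(k')$ on $(k',k)$. Put
$$\omega=\frac{v(k')-\hat p}{v(k)-\hat p}.$$
Choose a subsequence and types $\tilde s_n$ with $P(\tilde s_n)\to\tilde p\in(c(k'),\hat p)$ and $\sigma_a(\tilde s_n)\to\tilde\sigma$. Let $s_n\to s\in(k',k]$ and $P(s_n)\to p\in[\hat p,c(k)]$. For the number of steps from $P(s_n)$ to $P(\tilde s_n)$, formula (8) gives
$$\delta^N\to\omega\,\frac{v(k)-p}{v(k')-\tilde p}.$$
Moreover, $h(\tilde s_n)/\eta\to v(k')-\tilde p$ and $h(s_n)/\eta\to v(s)-p\le v(k)-p$. By (4), $\omega^2\tilde\sigma$ is a floor at $k$. There are thus floors arbitrarily close to $\omega^2\sigma(k')$.

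**Part III: The balance inequality.** Let $k$ be an impasse with $y=y(k)<1$ and floor $\sigma^-$. Write $e=e(k)$, $\sigma^+=\sigma(k)$, and $\theta^\pm=\theta(\sigma^\pm)$. We prove
$$\int_0^e\log\Big(\frac{1+\theta^+t}{1-t}\Big)\frac{dt}{1-t}\le\int_0^y\log\Big(\frac{1+t}{1-\theta^-t}\Big)\frac{dt}{1+t}.\tag{9}$$
We work along the subsequence associated with the floor.

*Choice of weights.* Put $\kappa^\pm=(1+\sigma^\pm)/2$. For $p\in(c(k)-g(k),v(k))$, define
$$L_0(p)=\log\Big(1+\frac{p-c(k)}{\kappa^\pm[v(k)-p]}\Big),$$
using $\kappa^+$ above $c(k)$ and $\kappa^-$ below it. This function is well defined and continuous because $\kappa^-\ge1/2$.

Fix $\varepsilon>0$ and $\bar p\in(c(k),p^+(k))$, and let $L=L_0-\varepsilon$. Choose $\zeta>0$ so small that $k-2\zeta>k_0$, $v(k-2\zeta)>\bar p$, $P_*(k-2\zeta)>c(k)-g(k)$, and
$$\kappa^-[v(s)-p]\Big[\exp\Big(L(p)\frac{v(s)-p}{v(k)-p}\Big)-1\Big]<p-c(s)\tag{10}$$
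for all $s\in[k-2\zeta,k]$ and $p\in[P_*(k-2\zeta),c(k)]$. This is possible by continuity, since (10) holds at $s=k$.

Divide $[k-2\zeta,k-\zeta]$ into $\lceil\eta^{-2}\rceil$ equal intervals. On one of them $P$ rises by only $O(\eta^2)$, while $h/\eta$ is bounded away from zero. If $j$ is its left endpoint, (3) gives $R(j)\ge\gamma\eta^2$ for some $\gamma>0$ independent of $n$. Define
$$\Phi(p)=\exp\Big(-\frac1\eta\int_{Q(j)}^p\frac{L(q)}{v(k)-q}\,dq\Big),\qquad\phi=-\Phi'.$$
Then $\phi$ has the sign of $L$. Let $m(p)=a(p)$ where $L(p)>0$, and $m(p)=b(p)$ elsewhere.

*Integration.* For large $n$ and all $p\in[Q(j),\bar p]$,
$$R(\max\{x(p),j\})\,\phi(p)\le\frac{\phi(p)}{\eta}\int_{E(p)\cap[j,1]}[m(p)-Q(s)]\,ds.\tag{11}$$
For $p\ge P(j)$ this is (7). For $p<P(j)$ it follows from (3) at $j$, since then $\phi(p)<0$ and $b(p)\le P(j)$.

Integrate (11) over $[Q(j),\bar p]$. By Fubini's theorem, the left side becomes
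$$R(j)-R(x(\bar p))\Phi(\bar p)+\int_j^{x(\bar p)}[Q(s)-c_n(s)]\,\Phi(P(s))\,ds.$$
On the right side, types $s\ge x(\bar p)$ involve only prices within $O(\eta)$ of $\bar p$. They contribute $O(\Phi(\bar p))$. Therefore
$$\gamma\eta^2\le O(\Phi(\bar p))+\int_j^{x(\bar p)}\Phi(P(s))\,D(s)\,ds,\tag{12}$$
where
$$D(s)=\frac{1}{\eta\,\Phi(P(s))}\int_{Q(s)}^{P(s)}[m(p)-Q(s)]\,\phi(p)\,dp-[Q(s)-c_n(s)].$$

*The sign of $D$.* We claim that $D\le0$ on $[j,x(\bar p))$ for large $n$. Put
$$w_s=\frac{h(s)}\eta,\qquad L_s=\frac{L(P(s))\,w_s}{v(k)-P(s)},\qquad f_s(t)=\frac{m(P(s)-th(s))-Q(s)}{h(s)}.$$
The functions $f_s$ are nonnegative and, by Part I, uniformly bounded. Substituting $p=P(s)-th(s)$ gives, uniformly in $s$,
$$D(s)=w_s\int_0^1f_s(t)L_s\exp(L_st)\,dt-[Q(s)-c_n(s)]+o(1).$$

Suppose $m=a$ throughout $[Q(s),P(s)]$, or $m=b$ throughout. Then $f_s$ is nonincreasing, with integral $(1+\sigma_m(s))/2$. The function $L_s\exp(L_st)$ is nondecreasing in $t$ for either sign of $L_s$. Chebyshev's integral inequality gives
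$$\int_0^1f_s(t)L_s\exp(L_st)\,dt\le\frac{1+\sigma_m(s)}2\,[\exp(L_s)-1].\tag{13}$$

If the claim fails, take a subsequence with $D(s_n)>0$, $s_n\to s\le k$, and $P(s_n)\to p\le\bar p$. There are three cases.

- If $p\le c(k)$, then $L(p)<0$ and $m=b$ near $p$. The floor, (13), and (10) give $\limsup D(s_n)<0$.
- If $p>c(k)$ and $L(p)\le0$, then $\limsup D(s_n)\le c(s)-p<0$.
- If $L(p)>0$, then $p>c(k)$, $s=k$, and $m=a$ near $p$. By (13) and the definition of $\sigma(k)$,
$$\limsup D(s_n)\le\kappa^+[v(k)-p][\exp(L(p))-1]-[p-c(k)]<0.$$

Each case is a contradiction, which proves the claim.

Taking logarithms in (12) now gives
$$\limsup_n\int_{Q(j)}^{\bar p}\frac{L(q)}{v(k)-q}\,dq\le0.$$
All limit points of $Q(j)$ lie in $[P_*(k-2\zeta),p^-(k)]$. Let $\zeta\to0$, then $\varepsilon\to0$, then $\bar p\uparrow p^+(k)$. We obtain
$$\int_{p^-(k)}^{p^+(k)}\frac{L_0(q)}{v(k)-q}\,dq\le0.$$
The substitutions $q=c(k)\pm g(k)t$ turn this into (9).

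**Part IV: Comparing adjacent impasses.** If $y=0$, inequality (9) with floor zero forces $e=0$, which is impossible. So every impasse has $p^-(k)<c(k)$, and $R_*>0$ just below $k$. Let $(k',k)$ be the maximal interval on which this holds. By (i), $P_*$ is constant there. Since $R_*$ vanishes at both ends, the constant is the average of $c$, which exceeds $c(k')$. This proves (ii).

Suppose $y<1$. Since $\log(1+\theta t)\ge\theta t/(1+t)$ for $\theta\in[0,1]$, twice the left side of (9) is at least $H(k)$. With $\theta^-=1$, the integrand on the right is $O(t)$ near zero and integrable on $[0,1]$. Hence $H(k)\le Ky^2$.

Now suppose also that $e'=e(k')<1$. Write $\theta'=\theta(\sigma(k'))$ and $\Lambda=\max\{1,\lambda\}$. By Part II and continuity, (9) holds with $\theta^-=\theta(\omega^2\sigma(k'))$. Since $-\log(1-\theta t)\le\theta t/(1-t)$, it implies
$$H(k)\le\log^2(1+y)+\theta^-u(y^2).$$
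The derivative of $\theta$ with respect to $\log\sigma$ lies in $[-1/2,0]$, so $\theta^-\le\theta'+\log(1/\omega)$. Also $1/\omega=\lambda(1+y)/(1-e')$ and $\log(1+y)=u(y)-u(y^2)$. Combining these facts,
$$H(k)\le u(y)^2+\big[\theta'+\log\Lambda+u(e')-u(y)\big]\,u(y^2).\tag{14}$$

Let $\beta(t)=u(t)/t=\sum_{i\ge0}t^i/(i+1)$. The series shows that $\beta\ge1$ is increasing and that $\beta'\ge u'/2$.

If $y\le e'$, then
$$\beta(e')^2-\beta(y)^2\ge\beta(y)[u(e')-u(y)]\ge\beta(y^2)[u(e')-u(y)].$$
Dividing (14) by $y^2$ therefore gives
$$\frac{H(k)}{y^2}\le\beta(e')^2+(\theta'+\log\Lambda)\,\beta(e'^2)\le(1+\log\Lambda)\frac{H(k')}{e'^2}.$$
Since $1+\log\Lambda\le\Lambda$, this is (5) for $z\le1$.

If $y>e'$, then (14) and $u(y^2)\le u(y)^2$ give $H(k)\le\Lambda[u(y)^2+\theta'u(y^2)]$. The elasticity of $u$ at $t$ is at most $1/(1-t)$. Hence the elasticity of $u(t)^2+\theta'u(t^2)$ is at most $2/(1-y)$ on $[e',y]$. This gives (5) for $z>1$. $\square$

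### B.4 Proof of Proposition 4

**Part I: There is no impasse.** Suppose some subsequential limit has one. Proposition 3(ii) gives a chain of adjacent impasses $k_1>k_2>\cdots$, converging to some $k_\infty$. Write $H_i,e_i,y_i$ for their characteristics, and $p_i$ for the average of $c$ on $[k_{i+1},k_i]$. Define
$$\lambda_i=\frac{g(k_i)}{g(k_{i+1})},\qquad\chi_i=\frac{c(k_i)-p_i}{p_i-c(k_{i+1})},\qquad z_i=\frac{y_i}{e_{i+1}}=\frac{\chi_i}{\lambda_i}.$$

Let $\bar s$ be the mean of $s$ on $[k_{i+1},k_i]$ under the weight $c'(s)$. Integration by parts gives $\chi_i=(\bar s-k_{i+1})/(k_i-\bar s)$. The definition of $\bar s$ gives $\int_{k_{i+1}}^{\bar s}(\bar s-s)c'=\int_{\bar s}^{k_i}(s-\bar s)c'$. Thus, for $i\ge2$,
$$\chi_i^2\le\frac{\max_{[\bar s,k_i]}c'}{\min_{[k_{i+1},\bar s]}c'}\le\exp\int_{k_{i+1}}^{k_i}\Big(\frac{c''}{c'}\Big)^+.\tag{15}$$

Suppose first that $k_\infty>0$. Then $y_i\to0$, so $H_i\le Ky_i^2\to0$ and (5) applies for large $i$. Both $c''/c'$ and $g'/g$ are bounded on $[k_\infty,k_2]$. By (15), the factor in (5) is at most $\exp(O(k_i-k_{i+1}))$. The products of these factors are bounded. Iterating (5) gives $H_I=0$ for large $I$, a contradiction.

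Suppose next that $k_\infty=0$. Put $\ell_i=\log(k_i/k_{i+1})$ and $\mu=(m_c-1)^+$. Assumption 1 and (15) give
$$\log\lambda_i=(m_g+o(1))\,\ell_i,\qquad\log z_i\le(\mu/2-m_g+o(1))\,\ell_i.$$
If $\mu<m_g$, then eventually $z_i<1$, and hence $y_i<1$. If $\mu\ge m_g$, then $m_c>m_g$ and
$$y_i\le c(k_i)/g(k_i)=k_i^{\,m_c-m_g+o(1)}\to0.$$
In both cases, (5) applies for large $i$ and yields $H_i\le\exp\big((\mu-m_g+o(1))\ell_i\big)H_{i+1}$. Fix a large $I$. As $i\to\infty$,
$$H_I\le k_i^{\,m_g-\mu+o(1)}\,Ky_i^2.$$
In the first case, the right side tends to zero because $m_g>\mu$. In the second, it is at most $Kk_i^{(m_c-\mu)+(m_c-m_g)+o(1)}$, which also tends to zero. This contradicts $H_I>0$.

**Part II: Convergence.** If $R_*$ were positive somewhere, Proposition 3(i) would make the left endpoint of a maximal interval of positivity an impasse. Hence $R_*=0$, and $P_*=c$ on $(0,1)$. Also $P_*(0)=0$, and $P_*(1)=c(1)$ because $1$ is not an impasse.

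Every subsequential limit is therefore $c$. Monotone functions that converge pointwise to a continuous function on $[0,1]$ converge uniformly. This proves (i).

For $k>0$ and $j\in T_n(k)$, we have $P_n(j)\ge Q_n(k-)$. So $c(k)-c(j)\to0$ uniformly, which proves (ii).

The first offer converges to $c(1)$, and type $k$ buys once the price falls to $P_n(k)$ or below. Formula (8) with $x_*=c^{-1}$ gives (iii). $\square$

### B.5 Proof of Proposition 5

Let $\varepsilon=10^{-3}$ and $d_i=10^{-6}2^{-i}$. For $i\ge0$, call $[(1+d_i)16^{-i-1},\,16^{-i}]$ *plateau $i$*. Let $v$ rise from $(1-\varepsilon)8^{-i}$ to $8^{-i}$ on plateau $i$. Interpolate so that $v$ is smooth on $(0,1]$ with $v'\ge\varepsilon/2$, and set $v(0)=0$ and $c=v/2$.

To study plateau $i$, restrict the equilibrium to $[0,16^{-i}]$, and multiply types by $16^i$ and prices by $8^i$. This gives an equilibrium of the rescaled environment. In these units the plateau is $[\alpha,1]$, with $\alpha=(1+d_i)/16$. On it, $1-\varepsilon\le v\le1$. We also have $|R'|\le1$, and Proposition 1(iii) gives
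$$k-j\ge R(j)\qquad\text{for }j\in T(k).\tag{16}$$
Call the plateau *cheap* if $Q(\alpha)\le1/8$.

**Part I: For small $\eta$, every cheap plateau has $R(1)\ge\varepsilon/4$.** It suffices to show that $Q(3/4)\ge1/2+\varepsilon$. Suppose not.

On the plateau, $Q<3/8$ implies $Q-c\le-1/9$. So $Q(1/2)\ge3/8$, since otherwise $R(1/2)\le\alpha/8-(1/2-\alpha)/9<0$. Let $k^0\in(\alpha,1/2]$ be the least state with $Q\ge3/8$.

Follow the states $k^{t+1}\in T(k^t)$ with $P(k^{t+1})=Q(k^t)$. The price falls by at most $\eta$ per period, so $k^t>\alpha$ for $t<1/(4\eta)$. Over these periods, (16) gives $R(k^t)\le\frac89R(k^{t+1})$. Hence
$$R(k^0)\le(8/9)^{1/(4\eta)-1}.$$

On $[k^0,3/4]$ we have $h\ge2\eta/5$ and $Q-c\le2\varepsilon$. Set $j_0=k^0$. Let $j_{m+1}$ be the first type at which $P\ge P(j_m)+\eta/5$, or $3/4$ if that comes first. By (3), $j_{m+1}-j_m\le5R(j_m)$, and so $R(j_{m+1})\le1.01\,R(j_m)$.

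For small $\eta$, this sequence reaches $3/4$ in at most $1/\eta$ steps. Therefore
$$\frac14\le\frac5\eta\,(1.01)^{1/\eta}\,(8/9)^{1/(4\eta)-1}.$$
The right side tends to zero with $\eta$ and does not depend on $i$. This is a contradiction.

**Part II: Plateau $i$ is cheap if $R(1/16)>d_i/8$.** Otherwise some $j\in T(\alpha)$ has $v(j)\ge P(j)>1/8$, so $j>1/16$. Then (16) gives
$$d_i/16\ge\alpha-j\ge R(j)\ge R(1/16)-d_i/16,$$
a contradiction.

Passing from the units of plateau $i+1$ to those of plateau $i$ divides $R$ by $128$. Since $\varepsilon/512>d_i/8$, Part I shows that plateau $i$ is cheap whenever plateau $i+1$ is.

**Part III: For fixed $\delta$, all sufficiently low plateaus are cheap.** In the units of any plateau, let $j_m=1-\frac12(\eta/8)^m$. Some $m\le8/\eta$ has $P(j_{m+1})-P(j_m)\le\eta/8$. For this $m$,
$$\int_{j_m}^1[P(s)-P(j_m)]\,ds\le\eta(1-j_m)/4.$$
Since $S(1)-W_1(1)=\eta R(1)$, identity (6) gives
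$$R(1)\ge(1-j_m)/5\ge(\eta/8)^{8/\eta}/10.$$
This bound is independent of the plateau, while $d_i\to0$. By Part II, plateau $i$ is cheap for all large $i$, and hence for all $i$.

Part I now gives $R(1)\ge1/4000$ in the original units. For $j\in T(1)$, inequality (16) gives $1-j\ge R(1)-(1-j)$. Thus $1-j\ge1/8000$. $\square$

### B.6 Proof of Proposition 6

**Part I: A uniform bound.** We claim that $\sup_{k>0}R(k)/k^2\to0$ as $\delta\to1$, uniformly over stationary equilibria. Otherwise there are $\delta_n\to1$ and states $k_n$ at which $R_n(k_n)/k_n^2$ is bounded away from zero. Proposition 4 forces $k_n\to0$.

The function $R_n(k_ns)/k_n^2$ is the seller's value in a stationary equilibrium of the environment $(v(k_ns)/k_n,\ c(k_ns)/k_n)$. These environments converge uniformly to $(v'(0)s,\ c'(0)s)$, which satisfies Assumption 1. This contradicts Proposition 4.

**Part II: The construction.** The function $\pi$ is continuous, $\pi(1)=0$, and $\pi^*>0$. It therefore suffices to approximate each positive value $\pi(k_0)$. For small $\alpha>0$, let
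$$k_t=k_0(1-\alpha\eta)^t,\qquad p_t=\eta\sum_{i\ge0}\delta^iv(k_{t+i}),\qquad k_{-1}=1.$$
The seller offers $p_t$ in period $t$, and the types between $k_t$ and $k_{t-1}$ accept. Since $p_t=\eta v(k_t)+\delta p_{t+1}$, single crossing makes this optimal for the buyer. Any deviation by the seller switches play at once to a stationary equilibrium. A deviation in state $k$ thus earns at most $R(k)$.

There is $\gamma>0$ with $g(k)\ge\gamma k$ for all $k$. Because $v$ is Lipschitz, $v(k_{t-1})-p_t=O(\alpha k_{t-1})$ for $t\ge1$, uniformly in $\delta$. For small $\alpha$, each sale in period $t\ge1$ therefore has a margin of at least $\gamma k_{t-1}/2$. The continuation profit in state $k=k_{t-1}$ is at least
$$\frac{\gamma\alpha\eta k^2}{2[1-\delta(1-\alpha\eta)^2]}\ge\frac{\gamma\alpha k^2}{2(1+2\alpha)}.$$
By Part I, this exceeds $R(k)$ at all these states when $\delta$ is close to one.

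The initial profit is $\pi(k_0)+O(\alpha)$. For small $\alpha$ and $\delta$ close to one, it exceeds $R(1)$ and is as close to $\pi(k_0)$ as required. $\square$

## References

Ausubel, L. M., and R. J. Deneckere (1989). Reputation in bargaining and durable goods monopoly. *Econometrica* 57, 511–531.

Coase, R. H. (1972). Durability and monopoly. *Journal of Law and Economics* 15, 143–149.

Daley, B., and B. Green (2020). Bargaining and news. *American Economic Review* 110, 428–474.

Deneckere, R., and M.-Y. Liang (2006). Bargaining with interdependent values. *Econometrica* 74, 1309–1364.

Evans, R. (1989). Sequential bargaining with correlated values. *Review of Economic Studies* 56, 499–510.

Fuchs, W., and A. Skrzypacz (2010). Bargaining with arrival of new traders. *American Economic Review* 100, 802–836.

Fuchs, W., and A. Skrzypacz (2013). Bridging the gap: Bargaining with interdependent values. *Journal of Economic Theory* 148, 1226–1236.

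Fudenberg, D., D. K. Levine, and J. Tirole (1985). Infinite-horizon models of bargaining with one-sided incomplete information. In A. E. Roth (ed.), *Game-Theoretic Models of Bargaining*. Cambridge University Press.

Gerardi, D., L. Maestri, and I. Monzón (2022). Bargaining over a divisible good in the market for lemons. *American Economic Review* 112, 1591–1620.

Gul, F., H. Sonnenschein, and R. Wilson (1986). Foundations of dynamic monopoly and the Coase conjecture. *Journal of Economic Theory* 39, 155–190.

Samuelson, W. (1984). Bargaining under asymmetric information. *Econometrica* 52, 995–1005.
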